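\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\newenvironment{Proof}{\noindent{\bf Proof:}}{$\square$\medskip}

\renewcommand{\H}{\mathrm{H}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\t}{\mathfrak{t}}
\renewcommand{\c}{\mathfrak{c}}
\renewcommand{\j}{\mathfrak{j}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ha}{\mathrm{Ha}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}

\title{Frobenius splitting of moduli spaces of Higgs bundles}
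\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $C$ be a smooth projective curve of genus $g\geq 2$ and $G$ a connected
semisimple group over an algebraically closed field of characteristic $p>0$.
A Higgs bundle is a $G$-bundle $E$ on $C$ together with a section $\theta$ of
$\ad E\otimes\omega_C$. Such pairs form the cotangent bundle of the stack of
$G$-bundles. Let $M$ be a connected component of the moduli space of semistable
Higgs bundles. The invariant polynomials of $\theta$ define Hitchin's proper map
\cite{Hitchin}
$$
M\rightarrow \A
$$
to a vector space, whose general fibre is an abelian variety.

We prove that $M$ is Frobenius split \cite{MehtaRamanathan} in large characteristic,
in two senses. If $p$ exceeds a bound depending only on the root system, then $M$ is
split for a general curve of every genus (Theorem \ref{general}). If $p$ exceeds a
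bound depending also on the genus, then $M$ is split for every curve, ordinary or not
(Theorem \ref{every}). These bounds are not effective. For $\SL_2$ and $\SL_3$ we
show that the first statement holds for $p\geq 3$ and $p\geq 5$ respectively.
The splitting gives the vanishing
$$
\H^i(M,\mathcal{N})=0,\quad i>0,
$$
for all ample line bundles $\mathcal{N}$, and it induces a splitting of the moduli
space of $G$-bundles.

For moduli of bundles without Higgs field the problem goes back to Mehta and
Ramadas \cite{MehtaRamadas}, who treated rank two on a generic curve. Sun and Zhou
\cite{SunZhou2} extended this to rank $r$ for $p>3r$. For a fixed complex curve,
splitting modulo large primes is proved in \cite{SunZhou1} for vector bundles and in
\cite{WangWen} for symplectic and orthogonal bundles. These results use the positivity
of the anticanonical bundle, which $M$ lacks. Among symplectic varieties, splittings
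are known for cotangent bundles of flag varieties \cite{KLT} and for Hilbert schemes of
points on split surfaces \cite{KumarThomsen} (see also \cite{Peng} for moduli spaces
over Poisson surfaces, and \cite{Zou} for the compact case). Higgs bundles are sheaves on
the surface $T^*C$, but this surface is not split. We know of no earlier splitting of
$M$ in genus $g\geq 2$, even for $\SL_2$.

We look for a function on $\A$ which splits $M$ with respect to the symplectic volume
form, in the sense of (\cite{KLT}, \S 1). Such a function exists as soon as the Hasse
invariant of the fibres, a polynomial on $\A$, contains a monomial with all exponents
less than $p$. This is an explicit instance of the principle that the Hasse divisor on
the base governs the splitting of a fibration \cite{DasSchwede}.

The monomial comes from a general result (Theorem \ref{fibration}). If a smooth complex
variety is fibred in abelian varieties over an affine space with full symplectic
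monodromy, then the Cartier operator is surjective on its global top forms modulo all
large primes. The singular fibres are arbitrary. The proof combines the decomposition
theorem with the theorem of Deligne and Illusie. The latter was used in a similar way
for birational morphisms by Hara \cite{Hara} and by Mehta and Srinivas
\cite{MehtaSrinivas}, and the control of a Hasse invariant by a differential equation
goes back to Igusa \cite{Igusa}. To remove the dependence on the genus we degenerate to
a nodal curve, as in \cite{MehtaRamadas}. The Hasse invariant then factors, and one
computation on the line with three marked points serves for all $g$.

\section{Notation and preliminaries}

The field $k$ is always algebraically closed. Statements about Frobenius maps
presuppose that it has characteristic $p>0$.

\subsection{Group data}\label{group}
Let $\Lambda$ be the cocharacter lattice of a maximal torus of $G$, $r$ its rank, $W$
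the Weyl group and $h$ the largest Coxeter number of a simple factor. Whenever $G$ is
involved, the characteristic is zero or greater than $2h-2$. Then $|W|$ is invertible.
Put $\t=\Lambda\otimes k$ and let $\pi:\t\rightarrow\c=\t/W$ be the quotient. Fix
homogeneous coordinates $P_1,\dots,P_r$ on $\c$ of degrees $2=d_1\leq\dots\leq d_r$, and a
nondegenerate invariant form on the Lie algebra $\mathfrak{g}$, all defined over
$\Z[1/|W|]$. We also view the $P_i$ as invariant polynomials on $\mathfrak{g}$.

The $\O_\c$-module
$$
\j=(\pi_*\O_\t\otimes\Lambda)^W
$$
is free on the gradients $\nabla P_1,\dots,\nabla P_r$ \cite{Solomon}. The $p$-th power
map of $\O_\t$ induces a $p$-linear operator $F$ on $\j$. Let $\delta\in k[\c]$ be its
determinant in this basis, and let $J$ be the Jacobian determinant of $\pi$ in
coordinates given by a basis of $\Lambda$. Since $F$ raises the entries of the matrix of
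gradients to the $p$-th power, we have $\delta=J^{p-1}$.

\subsection{The Cartier operator}
On a smooth variety $Y$ we denote by $\kappa:\omega_Y\rightarrow\omega_Y$ the Cartier
operator (\cite{BrionKumar}, \S 1.3). It is additive, satisfies
$\kappa(u^p\Omega)=u\,\kappa(\Omega)$, and commutes with \'etale pull back. Hence it is
also defined on smooth Deligne--Mumford stacks. A {\it Frobenius splitting} is an
additive map $\sigma:\O_Y\rightarrow\O_Y$ with $\sigma(u^pv)=u\,\sigma(v)$ and
$\sigma(1)=1$. If $\Omega$ is a nowhere vanishing top form and $f$ a function with
$\kappa(f\Omega)=\Omega$, then
\begin{equation}\label{sigma}
\sigma(u)=\kappa(uf\Omega)/\Omega
\end{equation}
is a Frobenius splitting.

\subsection{Admissible polynomials}
On $S=\Spec k[s_1,\dots,s_m]$ write $\kappa(f\,ds)=\tau_S(f)\,ds$, where
$ds=ds_1\wedge\dots\wedge ds_m$. Then $\tau_S$ sends $\prod s_i^{\alpha_i}$ to
$\prod s_i^{(\alpha_i+1)/p-1}$ if these exponents are integers, and to zero otherwise.
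Call a polynomial {\it admissible} if it contains a monomial with all exponents less than
$p$, that is, if it lies outside $(s_1^p,\dots,s_m^p)$. This condition is invariant under
linear changes of coordinates. The next lemma is a form of Fedder's criterion
\cite{Fedder}.

\begin{Lemma}\label{fedder}
If $\tau_S(f\psi)=1$ for polynomials $f$ and $\psi$, then $\psi$ is admissible.
Conversely, if $\psi$ is admissible and homogeneous for some positive weights on the
variables, then such an $f$ exists.
\end{Lemma}
\begin{Proof}
The map $\tau_S$ sends $(s_1^p,\dots,s_m^p)$ into $(s_1,\dots,s_m)$, which proves the
first claim. For the second, let $\prod s_i^{\alpha_i}$ occur in $\psi$ with all
$\alpha_i<p$, and put $f=\prod s_i^{p-1-\alpha_i}$. Then $\tau_S(f\psi)$ is homogeneous
with nonzero constant term, so it is a nonzero constant. Now rescale $f$.
\end{Proof}

\begin{Lemma}\label{descent}
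Let $\psi\in k[\c^e]$ be homogeneous and admissible as a polynomial on $\t^e$. Then
$\delta(c_1)\cdots\delta(c_e)\,\psi$ is admissible on $\c^e$.
\end{Lemma}
\begin{Proof}
Replacing $W$ by $W^e$ we may assume $e=1$. As $\pi$ is generically \'etale, we have
$\tau_\t(Jv)=J\tau_\c(v)$ for $v\in k[\c]$. Apply this to $\delta v=J^{p-1}v$ to get
$\tau_\t(v)=\tau_\c(\delta v)$. By Lemma \ref{fedder} there is $f\in k[\t]$ with
$\tau_\t(f\psi)=1$. The map $\tau_\t$ commutes with $W$, so by averaging we may take
$f\in k[\c]$. Then $\tau_\c(f\delta\psi)=1$.
\end{Proof}

\subsection{Commuting vector fields}

\begin{Lemma}\label{fields}
Let $Y$ be a variety or Deligne--Mumford stack which is smooth over an open subset $S^0$
of $S$. Let $\xi_1,\dots,\xi_n$ be commuting vector fields forming a basis of the
relative tangent bundle. Suppose that $\xi_j^p=\sum_i c_{ij}\xi_i$ with
$c_{ij}\in k[S^0]$. Let $\Omega$ be the top form with
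$\Omega(\xi_1,\dots,\xi_n,-)=ds$. Then for $f\in k[S^0]$
$$
\kappa(f\Omega)=\tau_S(f\det(c_{ij}))\,\Omega .
$$
\end{Lemma}
\begin{Proof}
Let $\alpha_1,\dots,\alpha_n$ be the dual basis of relative one forms. They are closed,
because the $\xi_i$ commute. Denote the Frobenius twist over $S^0$ by a prime. The
relative Cartier operator sends a closed form $\alpha$ to the form whose value on $\xi'$
is $\alpha(\xi^p)-\xi^{p-1}(\alpha(\xi))$ (\cite{Katz1}, \S 7.1). Thus it sends
$\alpha_i$ to $\sum_j c_{ij}\alpha_j'$. Being multiplicative, it sends
$\alpha_1\wedge\dots\wedge\alpha_n$ to $\det(c_{ij})\,\alpha_1'\wedge\dots\wedge\alpha_n'$.

Choose local coordinates $(x,s)$ and write $\Omega=v\,dx\wedge ds$. Expand
$v=\sum_\beta v_\beta(x^p,s)x^\beta$ with $0\leq\beta_i<p$. What we have just shown is
that the coefficient of $(x_1\cdots x_n)^{p-1}$ equals $\det(c_{ij})v^p$. The other terms
do not contribute to $\kappa(f\Omega)$, and the formula follows.
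\end{Proof}

\subsection{The Hasse invariant}\label{hasse}
Let $L$ be an ample line bundle on a connected projective curve $C$ with at most nodes.
Put
$$
\A=\bigoplus_i\H^0(C,L^{d_i}),\qquad V=\bigoplus_i\H^1(C,L^{1-d_i}),\qquad n=\dim V.
$$
A point $a\in\A$ is a section of the twist of $\c$ by $L$. Its inverse image in
$\t\otimes L$ is the {\it cameral curve} $\tilde C_a$, a connected $W$-cover of $C$. The
sheaf $\j$ pulls back to $\j_a=\bigoplus_i L^{1-d_i}$, and
$$
V=\H^1(C,\j_a)=(\H^1(\tilde C_a,\O)\otimes\Lambda)^W.
$$
The operator $F$ acts on $V$, with a matrix depending polynomially on $a$. Its
determinant in a fixed basis is the {\it Hasse invariant} $\Ha\in k[\A]$, which is well
defined up to a nonzero scalar.

Give $\H^0(C,L^{d_i})$ the weight $d_i$. The $(i,j)$ block of $F$ has degree
$p(d_j-1)-(d_i-1)$, so $\Ha$ is homogeneous. It depends only on the root system and not
on the isogeny type of $G$. It is the product of the Hasse invariants of the simple
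factors, taken in disjoint sets of variables.

\subsection{Higgs bundles}\label{higgs}
Assume that either $C$ is smooth of genus $g\geq2$ and $L=\omega_C$, or $C=\P^1$ and
$L=\O(1)$. Let $\M$ be a connected component of the stack of pairs $(E,\theta)$ with
$\theta\in\H^0(C,\ad E\otimes L)$, and let $\chi:\M\rightarrow\A$ be the Hitchin map.
We use the following results (\cite{CFHM}, Theorems B and C). The stack $\M$ is integral
and normal of dimension $\deg L\cdot\dim G$, and $\chi$ is flat. The semistable locus has
an adequate moduli space $M$. This is a normal quasi-projective variety, proper over
$\A$, whose structure sheaf is the direct image of that of the semistable locus.

Let $\A^0$ be the open set of $a$ for which the discriminant has only simple zeros on $C$.
It is nonempty, since the $L^{d_i}$ are globally generated and separate tangent vectors
outside a finite set. For $a\in\A^0$ the curve $\tilde C_a$ is smooth, and the following
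holds (\cite{DonagiGaitsgory}; \cite{Ngo}, \S\S 2.4, 4.3, 4.7). Every $(E,\theta)$ over
$a$ is stable, $\theta$ is everywhere regular, and its centralizer in $\ad E$ is $\j_a$,
spanned by the $\nabla P_i(\theta)$. The Higgs bundles over $\A^0$ form a torsor under a
smooth proper Picard stack $\mathcal{P}$ with finite automorphism groups. There is a
homomorphism
\begin{equation}\label{prym}
\mathcal{P}\rightarrow\mathrm{Pic}(\tilde C/\A^0)\otimes\Lambda
\end{equation}
which identifies the Lie algebra of $\mathcal{P}_a$ with $V$.

A basis of $V$ therefore gives commuting vertical vector fields $\xi_1,\dots,\xi_n$ on
$\chi^{-1}(\A^0)$. The $p$-th power operation on the Lie algebra of a Jacobian is the
Frobenius map on $\H^1(\O)$ (\cite{Mumford}, \S 15). So in the notation of Lemma
\ref{fields} we have $\det(c_{ij})=\Ha$.

If $G$ is adjoint or $L$ has a square root, then one component $\M$ carries a Kostant
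section of $\chi$. As $\M$ is irreducible, its fibres over $\A^0$ are then connected. In
this case $M$ is an abelian scheme over a dense open subset of $\A$.

\section{A splitting criterion}\label{sectioncriterion}

Let $L=\omega_C$. Deformations of $(E,\theta)$ are governed by the hypercohomology $\HH^i$
of the complex
$$
\ad\,\theta:\ad E\rightarrow\ad E\otimes\omega_C,
$$
which is its own Serre dual \cite{BiswasRamanan}. Let $\M'\subset\M$ be the open substack
where $\HH^0=0$, or equivalently $\HH^2=0$. It is a Deligne--Mumford stack. We have
$$
\dim\HH^1-\dim\HH^0=\dim\M+\dim\HH^2,
$$
so $\M'$ is exactly the smooth locus of $\M$. Serre duality gives a nondegenerate
alternating form on $\HH^1$, and its Pfaffian is a nowhere vanishing top form $\Omega$ on
$\M'$.

Serre duality also identifies $V$ with $\A^*$. Over $\A^0$, the pairing of $\xi\in V$
with a tangent vector $v$ is $\pm\xi(d\chi(v))$, because the invariant form pairs
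$\nabla P_i(\theta)$ with $\dot\theta$ to give $dP_i(\dot\theta)$. In coordinates on $\A$
dual to the basis of $V$ this means that
\begin{equation}\label{liouville}
\Omega(\xi_1,\dots,\xi_n,-)=\pm\, da .
\end{equation}

\begin{Proposition}\label{criterion}
Suppose that $p>2h-2$ and that $\Ha$ is admissible. Then $\M$ and $M$ are Frobenius split.
\end{Proposition}
\begin{Proof}
Lemma \ref{fedder} gives $f\in k[\A]$ with $\tau_\A(f\,\Ha)=1$. By \eqref{liouville} and
Lemma \ref{fields} we have $\kappa(f\Omega)=\Omega$ over $\A^0$, hence on all of $\M'$.
So \eqref{sigma} defines a splitting $\sigma$ of $\M'$. Since $\M$ is normal, an open
substack $\mathcal{U}$ has the same functions as $\mathcal{U}\cap\M'$. Thus $\sigma$
extends to $\M$. Taking for $\mathcal{U}$ the inverse images of the open subsets of $M$,
we obtain a splitting of $M$.
\end{Proof}

\section{Abelian fibrations}

In this section $S$ is the complex affine space of dimension $m$.

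\begin{Theorem}\label{fibration}
Let $X$ be a smooth connected complex variety and $\varphi:X\rightarrow S$ a projective
morphism whose general fibre is an abelian variety of dimension $n\geq1$. Assume that the
monodromy on the first cohomology of the general fibre is Zariski dense in $\Sp_{2n}$.
Let $\Omega$ be a nonzero global section of $\omega_X$. Then these data have a model over
a finitely generated ring $R\subset\CC$ such that
$$
\kappa(k[S]\,\Omega)=\H^0(X_k,\omega_{X_k})
$$
for every homomorphism $R\rightarrow k$ to a field of positive characteristic. In
particular $X_k$ is Frobenius split if $\Omega$ vanishes nowhere.
\end{Theorem}

We start with any model in which $X_R$ is smooth over $R$ with geometrically irreducible
fibres and carries a relatively ample line bundle over $S_R$. The ring $R$ will be
enlarged finitely many times.

\subsection{The direct image}\label{direct}
Let $\D=R\langle s_i,\partial_i\rangle$ be the Weyl algebra, which is noetherian. The
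sheaf $\varphi^*\D$ on $X_R$ has an integrable connection commuting with the right action
of $\D$. Let
$$
K=R\Gamma(X_R,\Omega^\bullet_{X_R/R}\otimes\varphi^*\D)[m+n],
$$
computed with a finite affine cover. This is a bounded complex of right $\D$-modules. Its
cohomology modules are finitely generated, because those of
$\Omega^j\otimes\varphi^*\D$ are $\H^i(X_R,\Omega^j)\otimes_{R[S]}\D$ and $\varphi$ is
proper.

Given $R\rightarrow k$, define a cohomological functor on the derived category by
$$
T(N)=\H^0(N\otimes^{\mathbf L}_\D k[S]).
$$
It vanishes on complexes whose cohomology lies in negative degrees. The terms of $K$ are
induced from $R[S]$-modules which are flat over $R$. They are therefore acyclic for
$-\otimes_\D k[S]$, and
$$
T(K)=\H^{m+n}_{\mathrm{dR}}(X_k).
$$
The cocycle $\Omega\otimes1$ defines a morphism $\iota:\D\rightarrow K$, and $T(\iota)$
sends $f\in k[S]$ to the class of $f\Omega$. Cup product with the first Chern class of
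the ample line bundle defines a morphism $\eta:K[-2]\rightarrow K$.

\subsection{The decomposition}
The complex $K_\CC$ is the $\D$-module direct image of $\omega_X$. Write $K^i$ for its
cohomology modules. By the decomposition theorem and the relative hard Lefschetz theorem
(\cite{BBD}, \S 6.2; \cite{Saito}, 5.3.1), we have $K_\CC\cong\bigoplus K^i[-i]$, each
$K^i$ is semisimple, and $\eta^i:K^{-i}\rightarrow K^i$ is bijective for $i\geq 0$. Let
$Q$ be the sum of the simple submodules of $K^0$ whose support is a proper subset of $S$.

\begin{Lemma}\label{generation}
We have $K^0=\iota(\D_\CC)+\eta K^{-2}+Q$.
\end{Lemma}
\begin{Proof}
The module $K^0/(\eta K^{-2}+Q)$ is semisimple, and all its simple summands have full
support. On a dense open subset of $S$ it is the connection belonging to the local system
with fibre $\wedge^n\H^1/\eta\wedge^{n-2}\H^1$, where $\H^1$ is the cohomology of a fibre
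of $\varphi$. This is an irreducible representation of $\Sp_{2n}$, so the module is
simple. On a general fibre $\Omega/ds$ is a nonzero class of type $(n,0)$. Such a class
is not divisible by $\eta$. Hence $\iota(1)$ generates the simple module.
\end{Proof}

\subsection{Proof of Theorem \ref{fibration}}
For $i\geq1$ the map $\eta:K^{i-2}\rightarrow K^i$ is surjective. Let $N^i$ be a
complement to its kernel, and put $N^0=K^{-2}$. The decomposition provides morphisms
$Q\rightarrow K_\CC$ and $N^i[-i]\rightarrow K_\CC[-2]$. Composing the latter with $\eta$
we get
$$
\Psi:\ \D_\CC\oplus Q\oplus\bigoplus_{i\geq0}N^i[-i]\ \longrightarrow\ K_\CC .
$$
It is bijective on cohomology in positive degrees, and surjective in degree zero by Lemma
\ref{generation}. So the cohomology of its cone lies in negative degrees.

The modules $Q$ and $N^i$ are finitely presented. After enlarging $R$, they and the
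morphisms just chosen are defined over $R$. We may assume that every element of $Q$ is
killed by a power of a fixed nonzero $c\in R[S]$. The cohomology modules of the cone in
degrees $\geq0$ are finitely generated over $\D$ and vanish over $\CC$. They vanish after
one more element of $R$ is inverted. Localizing further, we arrange that $c$ is nonzero
on every $X_k$, that $R$ is smooth over $\Z$, and that $(m+n)!$ is invertible.

Now fix $R\rightarrow k$. The map $T(\Psi)$ is surjective. Classes in the image of
$T(\eta)$ vanish on a dense open set where the line bundle is trivial. Classes in the
image of $T(Q)$ vanish on the open set $c\neq0$, since $Q[1/c]=0$. Therefore every class
in $\H^{m+n}_{\mathrm{dR}}(X_k)$ agrees on a dense open set with the class of $f\Omega$
for some $f\in k[S]$.

Consider the edge map followed by the Cartier isomorphism
$$
e:\H^{m+n}_{\mathrm{dR}}(X_k)\rightarrow
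\H^0(X_k,\mathcal{H}^{m+n}(\Omega^\bullet))\cong\H^0(X_k,\omega_{X_k}).
$$
It sends the class of $f\Omega$ to $\kappa(f\Omega)$. It commutes with restriction to open
sets, and $\omega_{X_k}$ is torsion free. So the image of $e$ is $\kappa(k[S]\Omega)$.
On the other hand $X_k$ lifts to $W_2(k)$ and has dimension less than $p$. By
(\cite{DeligneIllusie}, Corollaire 2.3) its de Rham complex is then the direct sum of its
shifted cohomology sheaves in the derived category. Hence $e$ is surjective, and the
theorem follows.

\begin{Remark}
Some assumption on the monodromy is needed. The product of $S$ with an elliptic curve is
not split at the supersingular primes.
\end{Remark}

\section{Monodromy}

Let $k=\CC$ and let $(C,L)$ be as in \S\ref{higgs}. By \eqref{prym} the first cohomology
of the neutral component of $\mathcal{P}_a$ is
$$
\V_a=(\H^1(\tilde C_a,\CC)\otimes\Lambda)^W .
$$
These spaces form a symplectic local system $\V$ of rank $2n$ on $\A^0$.

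\begin{Proposition}\label{monodromy}
Let $W$ be irreducible, and assume $r\geq2$ if $C=\P^1$. Then the monodromy of $\V$ is
Zariski dense in $\Sp_{2n}$.
\end{Proposition}
\begin{Proof}
Suppose first that $W$ has type $A$ and $L=\omega_C$. Baraglia (\cite{Baraglia}, \S 1.4)
proved that the monodromy group is generated by the transvections in a set of vectors
which spans $\V_a$ and forms one orbit. Such a group is Zariski dense
(\cite{WeilII}, 4.4.2).

In the other cases we use the method of moments of Larsen and Katz \cite{Katz2}. Here
$r\geq2$. For $i\geq2$ we have $d_i\geq3$, and $d_i\geq4$ unless $C=\P^1$. By
Riemann--Roch the sections of $L^{d_i}$ then take arbitrary values at any four distinct
points.

Let $\mu_j$ be the dimension of the monodromy invariants in $\V^{\otimes j}$. The local
system is semisimple, so $\mu_j$ is the dimension of a top cohomology group with compact
support. By constructibility it can be computed after reduction to a suitable finite
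field of large characteristic. There, by the trace formula and \cite{WeilII}, $\mu_{2j}$
is the upper limit over finite extensions $\FF_q$ of the mean of
$q^{-j}\,\mathrm{Tr}(\mathrm{Fr}\,|\,\V_a)^{2j}$ for $a\in\A^0(\FF_q)$
(\cite{Katz2}, Chapter 1).

Let $\varrho$ be the character of $W$ on $\Lambda$. For $w\in W$ let $\t_w$ be the
$\FF_q$-form of $\t$ given by $\mathrm{Fr}(t)=wt$. Define a bounded real function on
$\c(\FF_q)$ by
$$
\psi(c)=\frac1{|W|}\sum_w\varrho(w)\,\#\{t\in\t_w\mid\pi(t)=c\}.
$$
Trivialize $L$ at each rational point. As $\tilde C_a$ is connected and $\Lambda^W=0$,
the trace formula gives
$$
-\mathrm{Tr}(\mathrm{Fr}\,|\,\V_a)=\Sigma(a):=\sum_{x\in C(\FF_q)}\psi(a(x)).
$$
The function $\psi$ has the following two properties:
\begin{equation}\label{means}
\sum_{P_1(c)=b}\psi(c)=0\quad(b\in\FF_q),\qquad\qquad
q^{-r}\sum_c\psi(c)^2=1+O(q^{-1}).
\end{equation}
Indeed, $P_1$ is a nondegenerate quadratic form on $\t_w$, and its discriminant modulo
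squares depends only on $\det w$. So does the number of solutions of $P_1=b$ in $\t_w$.
Since $\varrho$ is orthogonal to the trivial character and to $\det$, the first identity
follows. For the second, note that $\psi(\pi(t))=\varrho(w)$ for regular $t\in\t_w$, and
that $\varrho$ is irreducible.

Expand $\Sigma(a)^2$ and $\Sigma(a)^4$ and average over all of $\A(\FF_q)$. When the first
component of $a$ is fixed, the values of the other components at four or fewer distinct
points are independent and uniformly distributed. By \eqref{means}, a term in which some
point occurs exactly once has mean zero. Moreover $a(x)$ is uniformly distributed, and
$a(x)$ and $a(y)$ are independent for all but $O(q)$ pairs $(x,y)$. So the two means are
$q(1+o(1))$ and $3q^2(1+o(1))$. The summands are nonnegative and the proportion of points
in $\A^0$ tends to one. Hence $\mu_2\leq1$ and $\mu_4\leq3$.

In particular $\V$ is irreducible. Its monodromy is infinite, for otherwise the Hodge
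subbundle would be flat by the theorem of the fixed part. The identity component of the
Zariski closure is semisimple (\cite{HodgeII}, \S\S 4.1, 4.2), which settles the case
$n=1$. For $n\geq2$ the representation $\V^{\otimes2}$ is the sum of $S^2\V$, the
primitive part of $\wedge^2\V$ and a line. As $\mu_4\leq3$, the summand
$S^2\V=\mathfrak{sp}_{2n}$ is irreducible. It therefore equals the Lie algebra of the
Zariski closure.
\end{Proof}

\begin{Corollary}\label{transfer}
In the situation of Proposition \ref{monodromy}, suppose that $\M$ carries a Kostant
section. Let $\gamma:S\rightarrow\A$ be a finite surjective morphism from an affine space.
Let $X$ be smooth, connected and projective over $S$, and isomorphic to $M\times_\A S$
over a dense open subset of $S$. Assume that the rational top form $\Omega$ given by
$\Omega(\xi_1,\dots,\xi_n,-)=ds$ is regular on $X$. Then $(C,L,\gamma)$ has a model over a
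finitely generated ring $R\subset\CC$ such that $\Ha\circ\gamma$ is admissible for every
$R\rightarrow k$ of positive characteristic.
\end{Corollary}
\begin{Proof}
Pull back by $\gamma$ replaces the monodromy group by a subgroup of finite index, so
Theorem \ref{fibration} applies. Over a dense open subset of $S$, the variety $X$ is an
abelian scheme, with a homomorphism \eqref{prym} identifying its Lie algebra with $V$. We
include these data in the model. The theorem gives $f\in k[S]$ with
$\kappa(f\Omega)=\Omega$. By Lemma \ref{fields} this says that
$\tau_S(f\cdot(\Ha\circ\gamma))=1$. Now apply Lemma \ref{fedder}.
\end{Proof}

\section{Arbitrary curves}

\begin{Theorem}\label{every}
Fix a root system and a genus $g\geq2$. There is a number $p_1$ with the following
property. If $p>p_1$, then for every semisimple group $G$ with this root system and every
smooth projective curve of genus $g$, each component $M$ of the moduli space of
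semistable $G$-Higgs bundles is Frobenius split.
\end{Theorem}
\begin{Proof}
By Proposition \ref{criterion} it suffices to show that $\Ha$ is admissible. By
\S\ref{hasse} we may assume for this that $G$ is simple and simply connected.

First let $C$ be a complex curve, and let $X$ be a projective resolution of singularities
of $M$. Points of $M$ which are not stable come from the moduli spaces of proper Levi
subgroups $G'$. These have dimension $(2g-2)\dim G'+2\dim Z(G')\leq\dim M-2$. Hence the
form $\Omega$ of \S\ref{sectioncriterion} is regular on the smooth locus of $M$. The
variety $M$ has symplectic singularities, by the theorem of Herbig, Schwarz and Seaton on
character varieties (\cite{HSS}, \S 1) and Simpson's isosingularity theorem
\cite{Simpson}. In particular its singularities are Gorenstein and canonical, so $\Omega$
is regular on $X$. By \eqref{liouville}, Corollary \ref{transfer} applies with $S=\A$.

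Now let $Z$ be the scheme of smooth tricanonical curves of genus $g$, which is of finite
type over $\Z[1/(2h-2)!]$. Let $Z_0$ be the set of points of positive characteristic at
which $\Ha$ is not admissible. Suppose that $Z_0$ meets infinitely many characteristics.
Then some irreducible component $Z'$ of its closure dominates $\Spec\Z$. Embed the
function field of $Z'$ in $\CC$ and apply the previous paragraph to the resulting curve.
After enlarging $R$, the model is induced by a dominant morphism $\Spec R\rightarrow Z'$.
Its image contains a dense open subset of $Z'$ and does not meet $Z_0$. This is
impossible, since $Z_0\cap Z'$ is dense in $Z'$.
\end{Proof}

\section{General curves}

\begin{Theorem}\label{general}
For each root system there is a number $p_0$ with the following property. If $p>p_0$ and
$g\geq2$, then there is a dense open set of curves of genus $g$ in characteristic $p$ for
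which each component $M$ of the moduli space of semistable $G$-Higgs bundles is Frobenius
split. Here $G$ is any semisimple group with the given root system.
\end{Theorem}

By \S\ref{hasse} and Proposition \ref{criterion} it is enough to prove admissibility of
$\Ha$ for irreducible $W$. We assume from now on that $W$ is irreducible.

\subsection{The line with three points}\label{line}
Let $C=\P^1$, $D=\{0,1,\infty\}$ and $L=\omega_C(D)\cong\O(1)$. Taking residues gives a
surjective linear map $\A\rightarrow\c^3$ with kernel
$$
U=\bigoplus_i\H^0(C,L^{d_i}(-D))=V^*.
$$
Fix a graded splitting $\A=U\oplus\c^3$ and graded coordinates $u$ on $U$, defined over
$\Z$. Write the Hasse invariant as
$$
\Ha_{\P^1}=\sum_\beta u^\beta\phi_\beta,\qquad\phi_\beta\in k[\c^3]\subset k[\t^3].
$$
Each $\phi_\beta$ is a homogeneous polynomial on $\t^3$. Consider the following condition
on $p$.
\begin{itemize}
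\item[$(*)$] There is $\beta$ with all entries less than $p$ such that $\phi_\beta$ is
nonzero of degree at most $(p-1)/2$.
\end{itemize}

\begin{Proposition}\label{three}
Condition $(*)$ holds for all sufficiently large $p$.
\end{Proposition}

If $r=1$, then $V=0$ and $\Ha_{\P^1}=1$. So let $r\geq2$. We work over $\CC$, take $G$
adjoint, and let $\M$ be the component with the Kostant section. Let $\tilde\M$ be the
stack of semistable $(E,\theta)\in\M$ together with, for each $x\in D$, a Borel subgroup
$B_x$ of $\mathrm{Aut}(E_x)$ whose Lie algebra $\mathfrak{b}_x$ contains the residue of
$\theta$. Reducing the residues modulo the nilradicals $\mathfrak{n}_x$ gives a morphism
$$
\tilde\M\rightarrow\tilde\A=\A\times_{\c^3}\t^3=U\times\t^3.
$$
Where the residues are regular semisimple, $\tilde\M$ is the base change of the
semistable locus of $\M$ to $\tilde\A$.

\begin{Lemma}\label{git}
There is an open Deligne--Mumford substack $\mathcal{Y}\subset\tilde\M$ which contains the
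inverse image of a dense open subset of $\tilde\A$, and whose coarse space is projective
over $\tilde\A$.
\end{Lemma}
\begin{Proof}
Choose regular dominant weights $(\lambda_x)_{x\in D}$ such that
$$
\sum_{x\in D}\langle\lambda_x,w_x\varpi\rangle\neq0
$$
for all $(w_x)\in W^3$ and all fundamental coweights $\varpi$. The stack $\tilde\M$ is
projective over the semistable locus of $\M$, and the $\lambda_x$ define a relatively
ample line bundle $\mathcal{N}$ on it. Let $\mathcal{Y}$ be the set of points at which
some section of a positive power of $\mathcal{N}$, defined locally over $M$, does not
vanish. By geometric invariant theory (\cite{Alper}, \S\S 11--13), $\mathcal{Y}$ has a
good moduli space which is projective over $M$, hence over $\tilde\A$. Over the part of
$\A^0$ with regular semisimple residues, $\tilde\M$ is finite over the stable locus of
$\M$. This part of $\tilde\M$ lies in $\mathcal{Y}$.

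It remains to see that automorphism groups are finite, and it suffices to check this at
closed points of $\mathcal{Y}$, where they are reductive. Suppose that such a point has a
nontrivial one parameter group $\nu$ of automorphisms. Then $(E,\theta)$ reduces to the
proper Levi subgroup centralizing $\nu$. Each $B_x$ contains a maximal torus through
$\nu$, so it contains the connected centre of this Levi subgroup. That centre therefore
acts on our point by automorphisms, and it contains a conjugate of some fundamental
coweight $\varpi$. The weight of this cocharacter on $\mathcal{N}$ is
$\pm\sum\langle\lambda_x,w_x\varpi\rangle$ for some $(w_x)$, which is nonzero. This
contradicts the existence of a nonvanishing section.
\end{Proof}

\subsection{Proof of Proposition \ref{three}}
Let $\ad_{\mathfrak b}$ and $\ad_{\mathfrak n}$ be the subsheaves of $\ad E$ consisting of
sections with values in $\mathfrak{b}_x$, respectively $\mathfrak{n}_x$, at each $x\in D$.
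Deformations of a point of $\mathcal{Y}$ relative to $\t^3$ are governed by the complex
$$
\ad\,\theta:\ad_{\mathfrak b}\rightarrow\ad_{\mathfrak n}\otimes L.
$$
It is its own Serre dual, because $\ad_{\mathfrak b}^*=\ad_{\mathfrak n}(D)$. By Lemma
\ref{git} we have $\HH^0=0$, and so $\HH^2=0$. Thus $\mathcal{Y}$ is smooth over $\t^3$,
with a nondegenerate relative two form. As in \S\ref{sectioncriterion}, the pairing of
$\xi\in V=U^*$ with a relative tangent vector $v$ is $\pm\xi(d\chi(v))$ over a dense open
set. So the Pfaffian contracts with $\xi_1,\dots,\xi_n$ to $\pm du$.

Let $t_1,\dots,t_{3r}$ be linear coordinates on $\t^3$, and let
$$
S=U\times\Spec\CC[z_1,\dots,z_{3r}]\rightarrow\tilde\A,\qquad t_i=z_i^{6r}.
$$
The stack $\mathcal{Y}\times_{\tilde\A}S$ is smooth over the $z$-space. The wedge product
of the Pfaffian with $dz$ is a regular top form $\Omega$ on it, and
$\Omega(\xi_1,\dots,\xi_n,-)=\pm du\wedge dz$. Let $X$ be a projective resolution of the
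component of its coarse space which dominates $S$. The coarse space is locally a finite
quotient of a manifold on which $\Omega$ is regular. So $\Omega$ is locally square
integrable, and therefore regular on $X$.

Apply Corollary \ref{transfer} to the composite $\gamma:S\rightarrow\A$. The ring $R$ has
points in all large characteristics. So for large $p$ the polynomial
$\sum u^\beta\phi_\beta(z^{6r})$ contains a monomial $u^\beta z^\epsilon$ with all
exponents less than $p$. For this $\beta$ the polynomial $\phi_\beta$ is nonzero, and
$6r\deg\phi_\beta=\sum\epsilon_i\leq3r(p-1)$. This proves $(*)$.

\subsection{Nodal curves}\label{nodal}
Choose a connected trivalent graph without loops having $2g-2$ vertices, for instance a
cycle with every second edge doubled. Let $\mathsf{E}$ be its set of edges. Let $C_0$ be
the stable curve of genus $g$ with this dual graph, and take $L=\omega_{C_0}$. Each
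component $C_v$ is a copy of the line of \S\ref{line}, with nodes at $D$. A section of
$L^{d}$ is a family of sections on the components whose residues match up to the sign
$(-1)^d$. Therefore
$$
\A=\bigoplus_vU_v\oplus\c^{\mathsf E}.
$$
For $a\in\A$ let $a_v$ be its restriction to $C_v$ and $c_e\in\c$ its value at the node
$e$.

\begin{Lemma}\label{factor}
Up to a nonzero scalar,
$\Ha_{C_0}(a)=\prod_e\delta(c_e)\prod_v\Ha_{\P^1}(a_v)$.
\end{Lemma}
\begin{Proof}
The sheaves $\j_{a_v}$ have no global sections. The normalization sequence thus gives an
exact sequence
$$
0\rightarrow\bigoplus_e\j|_{c_e}\rightarrow\H^1(C_0,\j_a)\rightarrow
\bigoplus_v\H^1(C_v,\j_{a_v})\rightarrow0 .
$$
Its terms and maps do not depend on $a$, and the maps commute with $F$. Take determinants.
\end{Proof}

\subsection{Proof of Theorem \ref{general}}\label{proofgeneral}
Let $p>2h-2$ satisfy $(*)$, with exponent $\beta$. By Lemma \ref{factor}, the coefficient
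of $\prod_vu_v^\beta$ in $\Ha_{C_0}$ is $\prod_e\delta(c_e)\cdot\psi$. Here $\psi$ is a
product over the vertices, and the factor at $v$ is $\phi_\beta$ evaluated, up to signs,
at the three edges through $v$. These edges are distinct, so $\psi$ is a nonzero
homogeneous polynomial on $\t^{\mathsf E}$. Each variable occurs in at most two factors,
so its degree in $\psi$ is at most $p-1$. Thus $\psi$ is admissible on $\t^{\mathsf E}$.
By Lemma \ref{descent} the coefficient above is admissible on $\c^{\mathsf E}$. Hence
$\Ha_{C_0}$ is admissible.

In a family of stable curves the spaces $\A$ and $V$ form vector bundles, and locally the
coefficients of $\Ha$ are regular functions on the base. So admissibility is an open
condition. The moduli space of stable curves of genus $g$ is irreducible in every
characteristic \cite{DeligneMumford}. Hence $\Ha$ is admissible for a general smooth
curve. By Proposition \ref{three} this applies to all $p$ beyond a bound which depends
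only on $W$, and the theorem is proved.

\section{Vanishing and other consequences}

\begin{Corollary}
Let $C$ and $p$ be as in Theorem \ref{every} or Theorem \ref{general}.
\begin{enumerate}
\item If $\mathcal{N}$ is an ample line bundle on $M$, then $\H^i(M,\mathcal{N})=0$ for
$i>0$.
\item The general fibre of the Hitchin map is a torsor under a group whose neutral
component is an ordinary abelian variety.
\item Each component of the moduli space of semistable $G$-bundles on $C$ is Frobenius
split.
\end{enumerate}
\end{Corollary}
\begin{Proof}
The splitting embeds $\H^i(M,\mathcal{N})$ in $\H^i(M,\mathcal{N}^{p^e})$ for all $e$.
The latter group vanishes for large $e$, because $M$ is projective over an affine space.
This gives (1). Statement (2) says that $\Ha\neq0$.

For (3), let $N$ be open in the given component, and let $\mathcal{U}\subset\M$ consist of
the pairs whose underlying bundle is semistable and maps to $N$. Pull functions back from
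$N$ to $\mathcal{U}$, apply the splitting of $\M$, and restrict to $\theta=0$. This
defines a splitting.
\end{Proof}

\begin{Remark}
The stack of trace free Higgs bundles of rank $l$ with a fixed determinant of any degree
is \'etale over the stack of $\mathrm{PGL}_l$-Higgs bundles. The splitting \eqref{sigma}
pulls back to it. So both theorems hold for the corresponding moduli spaces, including
the smooth ones of coprime rank and degree.
\end{Remark}

\section{The cases $A_1$ and $A_2$}

The proof in \S\ref{proofgeneral} works for every prime $p>2h-2$ which satisfies $(*)$.
In small rank this condition can be checked directly.

\begin{Theorem}
For a general curve of any genus $g\geq2$, the variety $M$ is Frobenius split if $G$ has
type $A_1$ and $p\geq3$, or if $G$ has type $A_2$ and $p\geq5$.
\end{Theorem}
\begin{Proof}
In type $A_1$ we have $\Ha_{\P^1}=1$. In type $A_2$, the sheaf $\O\oplus\j_a$ is the
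direct image of the structure sheaf of the plane cubic
$$
y^3+a_2(x_0,x_1)\,y+a_3(x_0,x_1)=0.
$$
So $\Ha_{\P^1}$ is the Hasse invariant of this cubic, namely the coefficient of
$(x_0x_1y)^{p-1}$ in the $(p-1)$-st power of its equation. Take $a_2=\mu\,x_0x_1$ and
$a_3=u\,x_0x_1(x_0-x_1)$, where $u$ is the coordinate on $U$. The coefficient is then
$$
\sum_{0\leq 3i\leq p-1}(-1)^i\,\frac{(p-1)!}{i!^3\,(p-1-3i)!}\ \mu^{p-1-3i}u^{2i}.
$$
For $i=\lfloor(p-1)/3\rfloor$ we have $2i<p$, and $\phi_{2i}$ is nonzero of degree $0$ or
$2$. Hence $(*)$ holds for $p\geq5$.
\end{Proof}

When $p\equiv2\pmod3$ the sum above vanishes at $\mu=0$. This is why the residues are
allowed to vary in \S\ref{line}. We do not know whether $(*)$ holds for all $p>2h-2$ in
every type, nor whether the bound in Theorem \ref{every} can be taken independent of the
genus.

\end{document}
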